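\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Nonlinearly Stable Phantom Crossing from the Higgs Modulus of Pre-geometric Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an extension of MacDowell--Mansouri pre-geometric gravity whose dark energy crosses the phantom divide, and we prove that the crossing is stable under the full nonlinear evolution. The gravitational action contains only the $SO(1,4)$ connection and its Higgs field. The part of the pre-volume current orthogonal to the Higgs field turns the modulus into a cuscuton, equal on shell to the Hubble rate. Every flat expansion history with decreasing Hubble rate is realized, including those preferred by DESI. Gravitational waves are exactly luminal, and the linear dark-energy perturbations follow in closed form. For collisionless matter on the three-torus, small perturbations without any symmetry exist for all future times, pass smoothly through each crossing and approach de Sitter expansion. Their allowed size is independent of the profile of $w(z)$. We also show that the $f(\mathrm{Lovelock})$ extension admits no luminal crossing: with a standard big bang and $c_T=1$ at all times, its expansion is that of $\Lambda$CDM for any gravi-axion mass.
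\end{abstract}

\maketitle

{\it Introduction}. In the theories of MacDowell and Mansouri (MM) \cite{MM} and Wilczek \cite{W}, the metric appears only after a Higgs field breaks $SO(1,4)$ to the Lorentz group \cite{Pre}. Addazi {\it et al.}\ \cite{Source} have asked whether this framework can account for the evolving dark energy suggested by DESI \cite{DESI}. Their quadratic MM model reduces to $f(\mathrm{Lovelock})$ gravity and fits the distance data, but its tensor modes are unstable and violate the multimessenger speed bound \cite{GW}. They therefore pass to an effective description, motivated by a gravi-axion mass. In it, the dark-energy density is prescribed, $c_T=1$ is imposed, and the perturbations follow the parameterized post-Friedmann (PPF) rule \cite{PPF}. No action is known to produce this description.

In this letter, we first show that a gravi-axion mass cannot produce it. We then give a pre-geometric action, with the same gravitational fields, from which the crossing, the tensor speed and the perturbation equations all follow. Our main result is that its phantom-crossing cosmologies are nonlinearly stable for all future times.

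The broken phase of our action is a cuscuton theory \cite{Cus}. Afshordi {\it et al.}\ \cite{CusCos} showed that a cuscuton can have an arbitrary equation of state without a new propagating mode. The closely related VCDM theory \cite{VCDM,VCDMCus} has linearly stable phantom crossings, which Arora, De Felice and Mukohyama fitted to DESI \cite{Arora}. Gomes and Guariento \cite{GG} derived the constant-mean-curvature (CMC) condition and a lapse equation for the cuscuton. Recent work on cuscuton dark energy \cite{Smith} and on Horndeski crossings \cite{CL} treats backgrounds and linear perturbations. Nonlinear future stability with collisionless matter is known for a cosmological constant or a canonical scalar \cite{Ring}, for which $w\geq-1$. We know of no earlier proof that a crossing of the DESI type survives nonlinear, inhomogeneous perturbations. The pre-geometric origin of the cuscuton also appears to be new. All our results are analytic.

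\vspace{0.2cm}

{\it The Higgs Modulus in the Broken Phase}. The fields are an $SO(1,4)$ connection $A^{AB}_\mu$, with curvature $F^{AB}_{\mu\nu}$, and a spacelike internal vector $\phi^A$. We use the densities
\begin{align}
\mathcal O_{\rm MM}&=k_{\rm MM}\,\epsilon_{ABCDE}\,\epsilon^{\mu\nu\rho\sigma}F^{AB}_{\mu\nu}F^{CD}_{\rho\sigma}\phi^E,\\
J_E&=\epsilon_{ABCDE}\,\epsilon^{\mu\nu\rho\sigma}\nabla_\mu\phi^A\nabla_\nu\phi^B\nabla_\rho\phi^C\nabla_\sigma\phi^D .
\end{align}
The contraction $J=J_A\phi^A$ is the pre-volume density of Ref.~\cite{Source}. As in Ref.~\cite{WZ}, we leave the modulus $\chi=(\phi^A\phi_A)^{1/2}$ free to vary.

Choose the gauge $\phi^A=\chi\delta^A_5$ and set $A^{a5}_\mu=me^a_\mu$, $A^{ab}_\mu=\omega^{ab}_\mu$, with $m$ a mass scale. Then $\nabla_\mu\phi^a=m\chi e^a_\mu$ and $\nabla_\mu\phi^5=\partial_\mu\chi$. For a reference value $v$ of the modulus, the standard reduction \cite{Pre,Source} gives
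\begin{equation}\label{red}
\frac v\chi\,\mathcal O_{\rm MM}=\frac{M_{\rm P}^2}{2}\,e\Big(R-6m^2-\frac{\mathcal G}{4m^2}\Big),\qquad |J|=24m^4\chi^5e ,
\end{equation}
where $M_{\rm P}^2=32k_{\rm MM}vm^2$, $e=|\det e^a_\mu|$ and $\mathcal G$ is the Gauss--Bonnet (GB) invariant of $\omega$. From now on $M_{\rm P}=1$.

The remaining components of $J_A$ supply one more density,
\begin{equation}
J_\perp\equiv\big(J^2-\chi^2J_AJ^A\big)^{1/2}.
\end{equation}
Five internal vectors chosen among the four $\nabla_\mu\phi^A$ are linearly dependent, so $J_A\nabla_\mu\phi^A=0$. In our gauge this reads $m\chi J_ae^a_\mu=-J_5\partial_\mu\chi$. Since $J=\chi J_5$ and $J_\perp^2=-\chi^2J_aJ^a$, we obtain
\begin{equation}\label{Jperp}
J_\perp=|J|\,\frac{|\partial h|}{mh},\qquad h\equiv\frac{m\chi}{v},\qquad |\partial h|\equiv\sqrt{-g^{\mu\nu}\partial_\mu h\,\partial_\nu h}.
\end{equation}
Here $g_{\mu\nu}=m^{-2}\nabla_\mu(\phi^A/\chi)\nabla_\nu(\phi_A/\chi)$ is the emergent metric, to which spinless matter couples minimally.

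\vspace{0.2cm}

{\it On the Luminal Solutions of $f(L)$ Gravity}. Before using $J_\perp$, we examine the model of Ref.~\cite{Source}, in the metric formulation adopted there. With $\psi=f'(L)$, its Jordan-frame Lagrangian is
\begin{equation}
e^{-1}\mathcal L=\tfrac12\psi\,(R+\alpha\mathcal G)-U(\psi),\qquad\alpha\neq0 .
\end{equation}
The choice of $f$, the bare cosmological constant and any gravi-axion potential enter only through $U$, which we leave arbitrary. On a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric with lapse $N$, the Lagrangian reduces to
$-3(\psi a\dot a^2+\dot\psi a^2\dot a)/N-4\alpha\dot\psi\dot a^3/N^3-Na^3U$.
Varying $N$ and $a$, with matter of density $\rho$ and pressure $p$, yields
\begin{align}
3H^2\psi+3H\dot\psi(1+4\alpha H^2)&=\rho+U,\label{fL1}\\
(1+4\alpha H^2)(\ddot\psi-H\dot\psi)+2\dot H(\psi+4\alpha H\dot\psi)&=-(\rho+p).\label{fL2}
\end{align}
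The tensor speed of Ref.~\cite{Source}, written in the Jordan frame, is $c_T^2=(\psi+4\alpha\ddot\psi)/(\psi+4\alpha H\dot\psi)$. Neither this expression nor Eq.~\eqref{fL2} contains $U$.

Suppose that $c_T=1$ at all times. This gives the familiar condition $\ddot\psi=H\dot\psi$ \cite{OO}, so $\dot\psi=ba$ with $b$ constant. Equation~\eqref{fL2} becomes
\begin{equation}\label{lum}
\psi+4\alpha b\,\dot a=-\frac{\rho+p}{2\dot H}.
\end{equation}
Each of the following conditions forces $b=0$.

1. The universe has a standard big bang: at a finite time, $a\to0$ and $\dot a\to\infty$, while $(\rho+p)/\dot H$ stays bounded. Then $\psi$ is bounded there, and Eq.~\eqref{lum} requires $b=0$.

2. The expansion coincides with that of $\Lambda$CDM on some time interval. There the right-hand side of Eq.~\eqref{lum} is constant, so $b(1+4\alpha\ddot a/a)=0$. But $\ddot a/a$ is not constant in $\Lambda$CDM.

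For $b=0$ both $\psi$ and $U$ are constant, and Eq.~\eqref{fL1} is the $\Lambda$CDM equation {\it at all times}. The benchmark of Ref.~\cite{Source} has $c_T=1$, equals $\Lambda$CDM for $z\geq5.15$, and departs from it later. It is therefore not a solution for any $f$ and any gravi-axion potential. This argument concerns exact luminality, as assumed in that benchmark, and not the weaker low-redshift bound of Ref.~\cite{GW}.

\vspace{0.2cm}

{\it Emergent Cuscuton Model}. We instead keep the GB term topological and consider
\begin{equation}\label{action}
\mathcal L=\frac v\chi\,\mathcal O_{\rm MM}+\frac{1}{24m^4\chi^5}\Big[\frac m3V'(h)\,J_\perp-\big(V(h)-3m^2\big)|J|\Big].
\end{equation}
This density is gauge invariant and contains no metric. Its only free function is the Higgs potential $V$. By Eqs.~\eqref{red} and \eqref{Jperp}, the GB coefficient is constant and keeps its bare MM value. The spin connection enters only through the Einstein--Cartan term and this topological term, so its equation sets the torsion to zero. What remains is
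\begin{equation}\label{cusc}
e^{-1}\mathcal L=\frac12R+\frac{V'(h)}{3h}\,|\partial h|-V(h).
\end{equation}

The linear dependence on $J_\perp$ is dictated by stability. A general density built from $\chi$, $|J|$ and $J_\perp$ reduces to $eP(h,X)$, with $X=|\partial h|^2/2$. A phantom phase needs $P_X<0$. It then has a ghost if $P_X+2XP_{XX}<0$ and a gradient instability if $P_X+2XP_{XX}>0$ \cite{Vikman}. This combination vanishes identically precisely when $P$ is affine in $\sqrt X$.

We work on the branch where $\partial_\mu h$ is timelike and $h$ decreases towards the future. Let $u_\mu=\partial_\mu h/|\partial h|$ and $K=\nabla_\mu u^\mu$. The equation for $h$ is
\begin{equation}\label{heq}
V'(h)\,(K-3h)=0 .
\end{equation}
Thus $K=3h$, which extends by continuity across isolated zeros of $V'$. Where $V$ is constant, $h$ drops out of the action and we adopt $K=3h$ as a gauge choice. The level sets of the modulus are therefore CMC slices, and $h$ is their Hubble rate. Varying the metric gives Einstein's equations with an additional perfect fluid, of velocity $u^\mu$ and
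\begin{equation}\label{fluid}
\rho_D=V(h),\qquad \rho_D+p_D=\frac{V'(h)}{3h}\,|\partial h| .
\end{equation}
A phantom crossing occurs when the modulus passes an extremum of its potential.

It is convenient to define
\begin{equation}\label{mu}
\mu(h)\equiv3h^2-V(h).
\end{equation}
We call a smooth $V$ {\it admissible} on $[h_*,h_+]$, with $h_*>0$, if $\mu(h_*)=0$ and $\mu'>0$ on that interval.

\vspace{0.2cm}

{\it The Homogeneous Case and Its Linear Perturbations}. On a flat FLRW background $h=H$, and the Friedmann equation is $\mu(H)=\rho$. Take any smooth history up to the present with $H>0$, $\dot H<0$, $\rho>0$ and $\rho+p>0$. Since $H$ is monotonic, we can define $V(H)=3H^2-\rho$, and the history then solves all field equations. Moreover $\mu'=\dot\rho/\dot H>0$, so $\mu$ can be continued smoothly and monotonically to a zero at any $h_*\in(0,H_0)$. Every such history thus comes from an admissible potential. The choice $h_*=m$ makes the modulus relax to $\chi=v$ and the vacuum energy to the MM value $3m^2$.

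As a first example, we take the response function of Ref.~\cite{Source}, evaluated on the actual Hubble rate rather than on an auxiliary solution:
\begin{equation}
V=V_0\,e^{-A_b\mathcal W(h/m_b)},\qquad
\mathcal W(y)=\frac{(1+r)\,y^{p_{\rm low}}}{1+r\,y^{p_{\rm low}+p_{\rm high}}},\qquad r=\frac{p_{\rm low}}{p_{\rm high}} .
\end{equation}
Their parameters are $V_0\simeq2.11H_0^2$, $A_b\simeq0.783$, $p_{\rm low}\simeq5.23$, $p_{\rm high}\simeq5.07$ and $m_b\simeq4.23H_0$. For $h\leq m_b$ we have $V'\leq0$. For $h>m_b$, the inequality $-y\mathcal W'\leq p_{\rm high}$ gives $hV'\leq A_bp_{\rm high}V_0<9H_0^2<6h^2$. Hence $\mu'>0$ everywhere, and $\mu$ has one zero. The potential is admissible and gives a crossing at $H=m_b$.

As a second example, let $w=w_0+w_a(1-a)$ for $a\leq1$, with $-1\leq w_0\leq-1/3$ and $w_a\leq0$. Then $\rho_D/\rho_m\leq a\,\Omega_{D0}/\Omega_{m0}$ and $-(1+w)\leq|w_a|(1-a)$. Since $a(1-a)\leq1/4$, we have $\dot H<0$ whenever
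\begin{equation}\label{CPL}
|w_a|\,\Omega_{D0}<4\,\Omega_{m0}.
\end{equation}
These conditions hold for the central DESI+CMB fits with each of the three supernova samples \cite{DESI}.

The PPF rule is now unnecessary. Write $ds^2=-(1+2\Psi)dt^2+a^2(1-2\Phi)d\mathbf x^2$ and $h=H(t+T)$, and let $-\partial_i\theta$ be the covariant velocity of the total matter. The condition $K=3h$ and the momentum constraint read
\begin{equation}
\frac{k^2}{a^2}T-3(\dot\Phi+H\Psi)=3\dot HT,\qquad 2(\dot\Phi+H\Psi)=(\rho+p)\theta+(\rho_D+p_D)T .
\end{equation}
Using $-2\dot H=\rho+p+\rho_D+p_D$, we find
\begin{equation}\label{lin}
T=\frac{3a^2(\rho+p)\,\theta}{2k^2+3a^2(\rho+p)},\qquad
\dot\Phi+H\Psi=\frac{(k^2-3a^2\dot H)(\rho+p)\,\theta}{2k^2+3a^2(\rho+p)} .
\end{equation}
Nothing is singular at $w=-1$. Because $\delta\rho_D=-3H(\rho_D+p_D)T$, dark energy cancels from the Poisson equation, which is $-2k^2\Phi/a^2=\delta\rho+3H(\rho+p)\theta$ on all scales. It also has no anisotropic stress. The slip and tensor equations are therefore those of general relativity (GR), and $c_T=1$.

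These are the linear equations of VCDM; in particular, Eq.~\eqref{lin} agrees with Eq.~(2.4) of Ref.~\cite{Arora}. That work finds a best fit to Planck 2018 and DESI DR2 at $(w_0,w_a,\Omega_{m0})=(-0.45,-1.605,0.349)$, with $\chi^2$ lower than that of $\Lambda$CDM by $9.44$. This point satisfies Eq.~\eqref{CPL}, so their fit applies to the action \eqref{action}. We have not repeated it, and its data set differs from that of Ref.~\cite{Source}.

\vspace{0.2cm}

{\it Nonlinear Results}. We now drop all symmetry assumptions and take space to be a torus $\mathbb T^3$. The equations are written in a Fermi-propagated frame, as in Refs.~\cite{FRS,Four}. For the use of CMC slices with a positive cosmological constant, see Ref.~\cite{FK}.

\paragraph{Evolution system.} Choose $h=h(t)$ and zero shift, and write
\begin{equation}
ds^2=-N^2dt^2+a^2\gamma,\qquad \dot a=ha,\qquad a(0)=1 .
\end{equation}
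We fix $t$ by requiring $\nu\equiv N-1$ to have zero coordinate average. Let $D$, $\Delta$ and $\mathcal R_{ij}$ be the connection, Laplacian and Ricci tensor of $\gamma$. Indices $i,j,k,l$ refer to a $\gamma$-orthonormal frame $E_i$, and $\Gamma_{ijk}=\gamma(D_{E_i}E_j,E_k)=-\Gamma_{ikj}$. In the physical frame $E_i/a$, the second fundamental form is $h\delta_{ij}+\sigma_{ij}/a$ with $\sigma$ trace-free. The matter has energy density $\rho$, momentum density $\pi_i$ and stress $S_{ij}$, with trace $S$.

We have $\partial_t\gamma=2\kappa$, where $\kappa_{ij}=h\nu\delta_{ij}+N\sigma_{ij}/a$. The transport law of the frame, the variation of the Levi-Civita connection and the trace-free (TF) Einstein equations are
\begin{align}
\partial_tE_i&=-\kappa_{ij}E_j,\label{ev1}\\
\partial_t\Gamma_{ijk}&=D_j\kappa_{ik}-D_k\kappa_{ij}-\kappa_{il}\Gamma_{ljk},\label{ev2}\\
\partial_t\sigma_{ij}&=-(2+3\nu)h\sigma_{ij}+a^{-1}\big[D_iD_jN-N\mathcal R_{ij}+Na^2S_{ij}\big]^{\rm TF}.\label{ev3}
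\end{align}
Here $\mathcal R_{ij}=E_k\Gamma_{ijk}-E_i\Gamma_{kjk}+\Gamma*\Gamma$, and $*$ denotes contractions with constant coefficients. The constraints are
\begin{equation}\label{con}
\mathcal R-|\sigma|^2=2a^2(\rho-\mu),\qquad D_i\sigma_{ij}=-a^2\pi_j .
\end{equation}
With the source \eqref{fluid}, the Raychaudhuri equation reads
\[
3\dot h=a^{-2}\big(\Delta N-N|\sigma|^2\big)-N\big[3h^2-V+\tfrac12(\rho+S)\big]+\frac{V'\dot h}{2h}.
\]
Since $3\dot h-V'\dot h/(2h)=\dot\mu/(2h)$, it is equivalent to
\begin{equation}\label{lapse}
(-\Delta+W)N=c(t)\equiv-\frac{a^2\dot\mu}{2h},\qquad W\equiv|\sigma|^2+a^2\mu+\tfrac12a^2(\rho+S).
\end{equation}

The key point is that $V$ has disappeared from Eqs.~\eqref{ev1}--\eqref{lapse}. It enters only through the relation \eqref{mu} between the two spatial constants $h$ and $\mu$. GR in CMC slicing is the same system with $\mu=3h^2-\Lambda$. In particular, the principal part is that of GR, so gravitational waves follow the light cone on inhomogeneous solutions as well.

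We model matter by a collisionless distribution $\ff(t,x,q)\geq0$, where $q_i/a$ is the momentum per unit mass. Several massive species, cold or relativistic, can be combined into one such function. Set $p^0=(1+|q|^2/a^2)^{1/2}$ and $\beta_i=q_i/(ap^0)$. Constancy of $\ff$ along geodesics gives
\begin{gather}
\partial_t\ff+a^{-1}N\beta_iE_i\ff+P_i\,\partial_{q_i}\ff=0,\qquad
P_i=-p^0E_iN-\kappa_{ij}q_j+a^{-1}N\Gamma_{jik}\beta_jq_k,\label{vlasov}\\
(\rho,\pi_i,S_{ij})=a^{-3}\int(1,\beta_i,\beta_i\beta_j)\,p^0\,\ff\,d^3q .
\end{gather}
The FLRW solution has $E_i=\partial_i$, $\Gamma=\sigma=\nu=0$ and $\ff=\bar\ff(|q|)$. We denote the moments of $\bar\ff$ by $\bar\rho(a)$ and $\bar S(a)$.

\paragraph{Statement.} Let $\|u\|_r^2=\sum_{|\alpha|\leq r}\|\partial^\alpha u\|_{L^2}^2$, taken over $\mathbb T^3$, or over $\mathbb T^3\times\mathbb R^3$ for $\ff$. Define
\begin{equation}
\En_r^2=\|E-\partial\|_r^2+\tfrac12\|\Gamma\|_r^2+\|\sigma\|_r^2+\|\ff-\bar\ff\|_r^2,\qquad \En\equiv\En_4,\qquad \En_{\rm in}\equiv\En(0).
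\end{equation}

{\bf Theorem.} {\it Fix the torus, numbers $0<h_*<h_+$, and a smooth, nonzero, isotropic $\bar\ff\geq0$ supported in $|q|\leq Q$. There are constants $\varepsilon,C>0$, depending only on these, such that the following holds for every $V$ admissible on $[h_*,h_+]$.

Take smooth data with constant $h(0)\in(h_*,h_+]$ that satisfy Eq.~\eqref{con}, with $\ff\geq0$ supported in $|q|\leq Q$ and $\En_{\rm in}\leq\varepsilon$. They have a smooth development for all $t\geq0$, unique in the above gauge and future causally geodesically complete. It obeys}
\begin{equation}\label{result}
\En\leq C\En_{\rm in},\qquad \|\nu\|_5+\|\sigma\|_3\leq\frac{C\En_{\rm in}}{a},\qquad
\big|3h^2-V(h)-\bar\rho(a)\big|\leq\frac{C\En_{\rm in}}{a^2}.
\end{equation}
{\it Moreover, $\dot h<0$ and $h\to h_*$. At each sign change $h_c\in(h_*,h(0))$ of $V'$, the quantity $\rho_D+p_D$ changes sign across the slice $h=h_c$.}

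Such data are plentiful. Given any small smooth deformation of $(E,\sigma)$, set $\mu=\bar\rho$ and $\ff=\bar\ff\,[1+\zeta(x)+\zeta_i(x)q_i]$. The constraints then determine $\zeta$ and $\zeta_i$ algebraically.

We prove the theorem in five steps. The first three concern any smooth solution of Eqs.~\eqref{ev1}--\eqref{vlasov} for which
\begin{equation}\label{boot}
h_-\equiv h_*/2\leq h\leq h_+,\qquad \En\leq\delta,\qquad \ff=0\ \text{ for }|q|>Q+1,
\end{equation}
where $\delta$ is small. They do not use Eq.~\eqref{mu}, and they allow $h$ to jump at discrete times. Under these assumptions $a\geq e^{h_-t}$, and the moments of $\ff-\bar\ff$ are bounded in $H^4$ by $C\En/a^3$. In particular $\rho>0$.

\paragraph{Control of the lapse.} The torus admits no metric of positive scalar curvature \cite{SY}. At a point where $\mathcal R\leq0$, Eq.~\eqref{con} gives $\mu\geq\rho>0$. As $\mu$ is spatially constant, $W>0$ everywhere. By the maximum principle, $-\Delta+W$ is invertible and $(-\Delta+W)^{-1}1>0$. The normalization of $N$ then gives
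\begin{equation}\label{pos}
N>0,\qquad c>0,\qquad \mu>0,\qquad\dot\mu<0 .
\end{equation}
This argument needs only $\rho>0$, not smallness.

Split $W=W_0+W_1$, where $W_0=a^2\mu+a^2(\bar\rho+\bar S)/2>0$ is spatially constant. Then $\|W_1\|_3\leq C(\|\sigma\|_3^2+\En/a)$. With $\partial^2$ the flat Laplacian, Eq.~\eqref{lapse} becomes
\[
(-\partial^2+W_0)\nu=c-W_0+(\Delta-\partial^2)\nu-W_1(1+\nu).
\]
On functions of zero average, $-\partial^2+W_0$ has an inverse from $H^3$ to $H^5$ that is bounded uniformly in $W_0\geq0$. The coefficients of $\Delta-\partial^2$ are $O(\En)$ in the algebra $H^3$. Projecting out the constant mode and absorbing the small terms, we obtain
\begin{equation}\label{nu}
\|\nu\|_5\leq C\big(\|\sigma\|_3^2+\En/a\big),\qquad\text{hence}\qquad \|\nu\|_5+\|\kappa\|_4\leq C\eta,\quad \eta\equiv\|\sigma\|_4^2+\En/a .
\end{equation}

\paragraph{Energy estimate.} Put $Y_j=E_jN$, so that $\|Y\|_4\leq C\eta\leq C\En$. Apply $\partial^\alpha$, $|\alpha|\leq4$, to Eqs.~\eqref{ev1}--\eqref{ev3}, and write $\sigma^\alpha=\partial^\alpha\sigma$, and so on. The Leibniz rule and $H^2\subset L^\infty$ give $\|[\partial^\alpha,Z\partial]u\|_0\leq C\|Z\|_4\|u\|_4$ for any functions $Z$ and $u$. Up to terms bounded by $C\eta$ in $L^2$, we therefore have $\partial_tE^\alpha\simeq0$ and
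\begin{align}
\partial_t\Gamma^\alpha_{ijk}&\simeq a^{-1}N\big(E_j\sigma^\alpha_{ik}-E_k\sigma^\alpha_{ij}\big),\\
\partial_t\sigma^\alpha_{ij}&\simeq-2h\sigma^\alpha_{ij}+a^{-1}\big[E_iY^\alpha_j-NE_k\Gamma^\alpha_{ijk}+NE_i\Gamma^\alpha_{kjk}\big]^{\rm TF},
\end{align}
with the bracket symmetrized in $i,j$. Contract these with $\Gamma^\alpha_{ijk}$ and $2\sigma^\alpha_{ij}$, respectively, and add. By the antisymmetry of $\Gamma$, the terms containing five derivatives combine into
\begin{equation}\label{top}
-\frac{2N}{a}E_k\big(\sigma^\alpha_{ij}\Gamma^\alpha_{ijk}\big)+\frac2a\,\sigma^\alpha_{ij}\big(E_iY^\alpha_j+NE_i\Gamma^\alpha_{kjk}\big).
\end{equation}
After an integration by parts, the first term contributes $O(\En^2/a)$. In the second we move $E_i$ onto $\sigma^\alpha_{ij}$. The momentum constraint reads $E_i\sigma_{ij}=\Gamma*\sigma-a^2\pi_j$, so $\|E_i\sigma^\alpha_{ij}\|_0\leq C\En$. The second term is thus also $O(\En^2/a)$.

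The difference $\ff-\bar\ff$ obeys Eq.~\eqref{vlasov} with the source $-P_i\partial_{q_i}\bar\ff$. Consider the region $|q|\leq Q+1$. There the coefficient of $\partial_x\ff$ and its $q$-derivatives are $O(1/a)$ in $H^4_x$. By Eq.~\eqref{nu}, $P_i$ and its $q$-derivatives are $O(\eta)$ in $H^4_x$. The same commutator bound applies, now using $H^2_xL^2_q\subset L^\infty_xL^2_q$, and gives
\[
\frac{d}{dt}\|\ff-\bar\ff\|_4^2\leq C(a^{-1}+\eta)\En^2+C\eta\En\leq C\eta\En .
\]
Summing all contributions, we arrive at
\begin{equation}\label{energy}
\frac{d\En^2}{dt}\leq-4h\|\sigma\|_4^2+C\En\|\sigma\|_4^2+\frac Ca\,\En^2 .
\end{equation}
Choose $\delta$ so that $C\delta\leq2h_-$. The second term is then absorbed by the first. Since $1/a\leq e^{-h_-t}$ is integrable, Gr\"onwall's inequality yields
\begin{equation}\label{global}
\En(t)^2+\int_0^t\|\sigma\|_4^2\,dt'\leq C\En_{\rm in}^2,\qquad\int_0^t\eta\,dt'\leq C\En_{\rm in}.
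\end{equation}
Because $|P|\leq C\eta$, the momentum support grows by at most $C\En_{\rm in}$. For small $\varepsilon$, the last two conditions in Eq.~\eqref{boot} are strictly improved, so they persist by continuity.

Higher norms are bounded by induction on $r>4$. Suppose that $\En_{r-1}$ and $\|\nu\|_r$ are bounded on a finite time interval. Differentiating the lapse equation $r-1$ times gives $\|\nu\|_{r+1}\leq C_r(1+\En_r)$. The cancellation \eqref{top} holds at order $r$, and each remaining product contains at most one factor of top order. Hence $d\En_r^2/dt\leq C_r(1+\En_r^2)$, and $\En_r$ is bounded on the same interval.

\paragraph{Decay and completeness.} Equation~\eqref{ev3} can be written as $\partial_t(a^2\sigma)=-3h\nu\,a^2\sigma+a[\cdots]^{\rm TF}$, where the bracket is $O(\En_{\rm in})$ in $H^3$. Since $\|\nu\|_5$ is integrable and $\int_0^ta\,dt'\leq a/h_-$, we get $\|\sigma\|_3\leq C\En_{\rm in}/a$. Equation~\eqref{nu} then gives the bound on $\nu$ in Eq.~\eqref{result}. The Hamiltonian constraint gives $|\mu-\bar\rho|\leq C\En_{\rm in}/a^2$.

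Along a future-directed causal geodesic, the energy $p^0$ measured by the normal observers obeys
\[
\frac{d\ln p^0}{dt}\leq\frac{|Y|+N|\sigma|}{a},
\]
where we have dropped the negative redshift term. The right-hand side is integrable, so $p^0$ is bounded. The affine length $\int N\,dt/p^0$ therefore diverges as $t\to\infty$.

\paragraph{Existence.} We construct the solution as a limit of GR solutions with a piecewise constant $\Lambda$. This implements the picture of the cuscuton as a sequence of vacuum transitions \cite{ECT}. We use the standard local theorem for the Einstein--Vlasov system with any constant $\Lambda$ \cite{CB,Ring}: smooth data on a closed manifold that satisfy the constraints and have compact momentum support admit a smooth globally hyperbolic development.

Let $\hat h(\mu)$ be the inverse of the function \eqref{mu} on $[h_*,h_+]$. Fix a small step $\tau$ and put $t_n=n\tau$. At $t_n$, keep $(E,\Gamma,\sigma,\ff,a,\mu)$ unchanged and reset
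\[
h=h_n\equiv\hat h(\mu(t_n)),\qquad\Lambda_n=V(h_n).
\]
The constraints \eqref{con} do not contain $h$, so these are valid CMC data for GR with cosmological constant $\Lambda_n$. In their development, the linearization of the mean curvature under normal displacements is $-a^{-2}(-\Delta+W)$. This operator is invertible and $(-\Delta+W)^{-1}1>0$. The implicit function theorem thus gives a local CMC foliation. On it, Eqs.~\eqref{ev1}--\eqref{vlasov} hold with $\mu=3h^2-\Lambda_n$.

By Eq.~\eqref{pos}, $\mu$ stays in $(0,\mu(0)]$, so $h_*<h_n\leq h_+$ at every step. Integrating Eq.~\eqref{lapse} over a slice gives $|\dot\mu|\leq C$. Within a step we then have
\[
3h_n^2-C\tau\leq3h^2\leq3h_n^2 .
\]
For small $\tau$ this ensures the first condition in Eq.~\eqref{boot}. It also gives $h-\hat h(\mu)=O(\tau)$. All the estimates above therefore apply, uniformly in $\tau$. If the foliation ended before $t_{n+1}$, the bounds on every $\En_r$ would give smooth limiting data, from which it could be restarted. So each approximate solution exists for all $t\geq0$.

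On bounded time intervals, $(E,\Gamma,\sigma,\ff,a,\mu)$ are bounded and Lipschitz in $t$ in every Sobolev norm, uniformly in $\tau$. By the Arzel\`a--Ascoli theorem, a subsequence converges in all these norms as $\tau\to0$. The pair $(N,c)$ converges too, since Eq.~\eqref{lapse} and the normalization determine it continuously. The limit solves Eqs.~\eqref{ev1}--\eqref{vlasov} with $h=\hat h(\mu)$, and these equations make it smooth in $t$. They comprise all the Einstein and Vlasov equations, and $K=3h$ solves Eq.~\eqref{heq}.

The limit obeys Eqs.~\eqref{pos} and \eqref{result}. Hence $\dot h=\dot\mu/\mu'<0$, so the gradient of the modulus stays timelike. Also $\mu\to0$, so $h\to h_*$. The statement about crossings now follows from Eq.~\eqref{fluid}.

\paragraph{Uniqueness.} Take two smooth solutions with the same data. Let $d$ be the $L^2$ distance between their variables $(E,\Gamma,\sigma,\ff,a,\mu)$, with the weights used in $\En_0$. The difference of the lapse equations has the form $(-\Delta+W)\delta N=\delta c+G$, where $\|G\|_{H^{-1}}\leq Cd$. Since $\delta N$ has zero average and $(-\Delta+W)^{-1}1>0$, we obtain $|\delta c|+\|\delta N\|_1\leq Cd$. We also have $|\delta h|\leq Cd$, because $\hat h$ is smooth.

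Now repeat the energy computation at $\alpha=0$ for the differences. The second term of Eq.~\eqref{top} is handled by the difference of the two momentum constraints. Together with $\dot a=ha$ and $\dot\mu=-2hc/a^2$, this gives $(d^2)\dot{}\leq Cd^2$ on bounded intervals. Thus $d=0$, which completes the proof.

\vspace{0.2cm}

{\it Conclusion}. We have shown that pre-geometric gravity can cross the phantom divide without any prescription external to its action. A gravi-axion mass does not achieve this with luminal tensor modes, because the potential drops out of the equations that fix $c_T$. The transverse pre-volume current does. It identifies the Higgs modulus with the Hubble rate, realizes the response function of Ref.~\cite{Source} and the DESI histories, and leaves the GB coupling at its MM value.

The stability of these cosmologies is nonlinear and global to the future. The Higgs potential affects the evolution only through one relation between two spatial constants. As a result, the stability neighborhood does not shrink with the depth or number of phantom phases, as long as $V$ is admissible. The theorem concerns the broken-phase action \eqref{cusc}, so it applies to cuscuton dark energy of this form independently of its origin.

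Several limitations remain. The potential is a free function, and its scale is not explained. The action is non-polynomial, and it selects a foliation on which the lapse obeys an elliptic equation. Initial data must be given on a slice of that foliation \cite{GG}. Finally, the theorem is classical and covers small perturbations with massive collisionless matter. Black-hole formation and quantum corrections lie outside its scope.

\end{document}
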